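\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ba}{\mathbb A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\backslash}
\newcommand{\sca}{\mathcal A}
\newcommand{\scb}{\mathcal B}
\newcommand{\sce}{\mathcal E}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{A short unfolding of the twisted doubling integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
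\subjclass[2020]{Primary 11F70; Secondary 11F55, 22E55}
\keywords{Doubling method, unfolding, degenerate Whittaker coefficients}

\begin{document}

\begin{abstract}
We give a short proof of the global identity for the twisted doubling integrals. It covers all the classical groups treated by Cai, including the quaternionic unitary groups. The Eisenstein series is unfolded along only one copy of the classical group. A single computation with adjoints identifies the inner integral attached to an arbitrary Lagrangian, and the negligible orbits are discarded without being classified.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about automorphic $L$-functions comes from integral representations, and the study of such an integral begins with its unfolding. The doubling integral of Piatetski-Shapiro and Rallis \cite{PSR87} unfolds to a matrix coefficient, so it applies to every cuspidal representation of a classical group $G$. Cai, Friedberg, Ginzburg and Kaplan \cite{CFGK19} found a version that represents the $L$-functions of $G\times \GL_k$. Its kernel is a Fourier coefficient, along a unipotent group $N$, of an Eisenstein series induced from a Speh representation.

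This integral was unfolded for symplectic groups in \cite{CFGK19}. Other split groups were treated by Ginzburg and Soudry \cite{GS21} and by Gourevitch and Kaplan \cite{GK23}, through an explicit analysis of double cosets. Cai \cite{Cai} extended the construction to isometry groups over division algebras and gave a uniform argument, which is the simplest one we know. Our purpose is to prove his main identity (\cite{Cai} Theorem 5.3, which is Theorem \ref{thm:main} below) more simply and in the same generality.

In \cite{Cai} the double cosets are the orbits of $N\rtimes(G\times G)$ on a set of Lagrangian subspaces. The orbits that survive a first elimination are classified. For this, two invariants $\kappa^+$ and $\kappa^-$ are introduced and proved equal, and their common value is shown to determine the orbit. The last step rests on the orbit theorem of \cite{PSR87} and on a description of the orbits of unipotent radicals. The present proof needs none of this. It is based on two observations.

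\begin{enumerate}
\item It is easier to unfold along the smaller group $N\rtimes(1\times G)$. This group may have infinitely many negligible orbits, but they can be handled one at a time. The geometry then reduces to a dichotomy. A Lagrangian of the doubled space $W_+\oplus W_-$ either meets $W_-$ in a nonzero isotropic subspace, along which cuspidality can be used, or is the graph of an element of $G(F)$.
\item If a linear map $t$ takes values in a Lagrangian $L$, then $t-t^*$ is skew-adjoint and agrees with $t$ on $L$. These elements give at once the unipotent subgroup of $\GL(L)$ that occurs in the inner integral, the character on it, and the condition for the integral to be nonzero (Lemma \ref{lem:inner}). No representative of the orbit has to be chosen, and no dimensions of intersections have to be computed.
\end{enumerate}

Apart from linear algebra and Fourier series, we use only the standard growth estimates for Eisenstein series and cusp forms. The whole argument is in Sect. \ref{sec:unfolding}. The earlier sections fix notation.

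Several ideas are taken from earlier work. The reasons for which a term vanishes (a nontrivial character, a Fourier coefficient that is too large, and cuspidality) are those of \cite{PSR87} and \cite{CFGK19}. From \cite{Cai} we take the description of the integral by flags, the induced flag on $L$, and the use of Lagrangians of the form $\Lambda\oplus Y'$. The Fourier expansion in Lemma \ref{lem:invariance} is the device of \cite{Cai} Sect. 2.4.2; see also \cite{CFGK19} and \cite{GK23}. Pairing the kernel with a single cusp form is an idea of Ginzburg and Soudry \cite{GS20,GS21}. They obtain Proposition \ref{prop:one} for split groups from the usual double coset analysis. Our contribution is a direct proof of that proposition which makes this analysis unnecessary.

The paper is arranged as follows. Sect. \ref{sec:prelim} recalls the groups and the one property of the inducing representation that is needed. Sect. \ref{sec:double} and Sect. \ref{sec:eis} describe the doubled space and the Eisenstein series. The theorem is stated in Sect. \ref{sec:integral} and proved in Sect. \ref{sec:unfolding}.

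\section{Preliminaries}\label{sec:prelim}

\subsection{Classical groups}

Let $F$ be a number field with adele ring $\ba$, and let $\psi$ be a nontrivial character of $F\bs\ba$. Let $(D,\rho)$ be one of the following: $F$ with the identity map; a quaternion division algebra over $F$ with its main involution; or a division algebra central over a quadratic extension of $F$, with an $F$-linear involution of the second kind. Fix $\epsilon=\pm1$ and a left $D$-space $W$ of dimension $n$ with a non-degenerate form satisfying
\[
\la ax,by\ra=a\la x,y\ra b^\rho,\qquad \la x,y\ra^\rho=-\epsilon\la y,x\ra .
\]
Let $G$ be its isometry group. We use the following conventions.

\begin{itemize}
\item Subspaces and linear maps are taken over $D$. Maps act on the right, so $TT'$ means $T$ followed by $T'$.
\item $\nu$ is the reduced norm, and $\tr$ is the reduced trace followed by the trace from the center of $D$ to $F$. The pairing $\tr(TT')$ between $\Hom(X,X')$ and $\Hom(X',X)$ is perfect.
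\item On a space with a form, $T^*$ is the adjoint of $T$. We have $\tr T^*=\tr T$. A Lagrangian is a subspace $L$ with $L^\perp=L$.
\item $[R]=R(F)\bs R(\ba)$. If $R$ is unipotent, then $[R]$ has volume one. Discrete groups carry the counting measure.
\end{itemize}

For a totally isotropic subspace $X\subset W$, let $N_X\subset G$ be the group of elements that act trivially on $X$, $X^\perp/X$ and $W/X^\perp$. Cusp forms $\xi$ on $G(\ba)$ are taken to be square-integrable. They are rapidly decreasing and satisfy
\begin{equation}\label{eq:cusp}
\int_{[N_X]}\xi(zg)\,dz=0\qquad (X\neq0).
\end{equation}
Indeed, $N_X$ is the unipotent radical of a proper parabolic subgroup of $G^\circ$ unless $G$ is the split group $\mathrm O_2$. That group has no nonzero square-integrable automorphic forms, so it is not an exception.

\subsection{Degenerate Whittaker coefficients}

Let $0=L_0\subset L_1\subset\cdots\subset L_m=L$ be a flag in a $D$-space $L$, with repetitions allowed. Its unipotent group $U$ consists of the $u\in\GL(L)$ with $L_i(u-1)\subset L_{i-1}$ for all $i$. Write $u_i:L_{i+1}/L_i\to L_i/L_{i-1}$ for the map induced by $u-1$. A sequence $\scb$ of maps $B_i:L_i/L_{i-1}\to L_{i+1}/L_i$ defines a character of $[U]$ by
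\[
\psi_\scb(u)=\psi\Big(\sum_i\tr(B_iu_i)\Big).
\]
If the $B_i$ are induced by an endomorphism $B$ with $L_iB\subset L_{i+1}$, then
\begin{equation}\label{eq:exp}
\psi_\scb(\exp T)=\psi(\tr(BT))\qquad (T\in \mathrm{Lie}(U)(\ba)).
\end{equation}

\begin{Def}
A continuous function $\varphi$ on $[\GL(L)]$ satisfies $(\mathrm V_k)$ if
\[
\int_{[U]}\varphi(ug)\psi_\scb(u)\,du=0\qquad (g\in\GL(L)(\ba))
\]
for every flag and every $\scb$ such that some composite $B_iB_{i+1}\cdots B_{i+k-1}$ is nonzero.
\end{Def}

Allowing repetitions does not change this condition. Deleting them changes neither $U$ nor the character, and a nonzero composite passes only through nonzero quotients. The condition is preserved by twisting by powers of $|\nu|$ and by rational isomorphisms $L\simeq L'$.

One of the defining conditions of an automorphic representation of type $(k,n)_D$ is that all its forms satisfy $(\mathrm V_k)$ (\cite{Cai} Sect. 2.4.1). The other conditions play no role below.

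\section{The doubled space}\label{sec:double}

Fix $k\geq1$. Let $V=\bigoplus_{j=1}^k(W_{j,+}\oplus W_{j,-})$ be an orthogonal sum of $2k$ copies of $W$, where the form on $W_{j,-}$ is multiplied by $-1$. Let $G^{\square,k}$ be the isometry group of $V$. For $x\in W$, put $x_j^\Delta=(x,x)$ and $x_j^\nabla=(x,-x)$ in $W_{j,+}\oplus W_{j,-}$. These vectors form totally isotropic subspaces $W_j^\Delta$ and $W_j^\nabla$. We abbreviate $W_\pm=W_{1,\pm}$ and $W^\square=W_+\oplus W_-$.

Grade $V$ by
\[
(V^1,\dots,V^{2k-1})=(W_k^\nabla,\dots,W_2^\nabla,\ W^\square,\ W_2^\Delta,\dots,W_k^\Delta),
\]
and put $V_i=V^1\oplus\cdots\oplus V^i$. Then $V_i^\perp=V_{2k-1-i}$. Set
\[
Y=W_2^\nabla\oplus\cdots\oplus W_k^\nabla=V_{k-1},\qquad Y'=W_2^\Delta\oplus\cdots\oplus W_k^\Delta .
\]
Thus $V=Y\oplus W^\square\oplus Y'$ and $Y^\perp=Y\oplus W^\square$.

For $g_1,g_2\in G$, let $\iota(g_1,g_2)\in G^{\square,k}$ act by $g_2$ on $W_-$ and by $g_1$ on each of the other $2k-1$ copies of $W$. Let $G^\diamondsuit$ be the diagonal subgroup of $G\times G$.

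\section{Eisenstein series}\label{sec:eis}

Write $P(L)$ for the stabilizer in $G^{\square,k}$ of a Lagrangian $L$. Put $W^{\Delta,k}=W_1^\Delta\oplus Y'$ and $P=P(W^{\Delta,k})$. Let $\theta$ be a unitary automorphic representation of $\GL(W^{\Delta,k})(\ba)$ whose forms satisfy $(\mathrm V_k)$, for example one of type $(k,n)_D$. Let $\phi=\phi^{(s)}$ be a holomorphic section of $\Ind_{P(\ba)}^{G^{\square,k}(\ba)}(\theta\cdot|\nu|^s)$, viewed as a scalar function by evaluation at the identity of the Levi subgroup.

Let $\Omega$ be the $G^{\square,k}(F)$-orbit of $W^{\Delta,k}$. For $L=W^{\Delta,k}\gamma\in\Omega$, put $\phi_L(h)=\phi(\gamma h)$. By the definition of the induced representation, for each $h\in G^{\square,k}(\ba)$ there is a function $\varphi_{L,h}$ on $[\GL(L)]$ that satisfies $(\mathrm V_k)$ and
\begin{equation}\label{eq:section}
\phi_L(ph)=\varphi_{L,h}(p|_L)\qquad(p\in P(L)(\ba)).
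\end{equation}
The Eisenstein series is
\[
\sce(h)=\sum_{\gamma\in P(F)\bs G^{\square,k}(F)}\phi(\gamma h)=\sum_{L\in\Omega}\phi_L(h).
\]

For $\Re s\gg0$, the series $\sum_L|\phi_L|$ converges locally uniformly and has moderate growth. This is standard: the forms in $\theta$ have moderate growth, so the series is majorized by a convergent Eisenstein series with positive terms from a minimal parabolic subgroup (see \cite{MW95} II.1.5). We fix such an $s$. Together with the rapid decay of cusp forms, this bound justifies every interchange of sums and integrals below.

\section{The twisted doubling integrals}\label{sec:integral}

\subsection{The Fourier coefficient}

Let $N$ be the intersection of $G^{\square,k}$ with the unipotent group of the flag $(V_i)$. If $k=1$, put $A=0$. Otherwise define $A\in\End(V)$ by
\[
x_k^\nabla\mapsto\cdots\mapsto x_2^\nabla\mapsto(2x,0),\qquad (x,y)\mapsto -x_2^\Delta,\qquad x_j^\Delta\mapsto -x_{j+1}^\Delta\quad(2\le j\le k),
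\]
where $(2x,0)$ and $(x,y)$ lie in $W^\square$, and $x_{k+1}^\Delta=0$. Let $A_i:V^i\to V^{i+1}$ be the components of $A$. Since $\la x_j^\nabla,y_j^\Delta\ra=2\la x,y\ra$, we have $A^*=-A$. The definition also shows that
\begin{equation}\label{eq:chain}
W_-A=0,\qquad V^1\to\cdots\to V^{k-1}\to W_+\to V^{k+1}\to\cdots\to V^{2k-1}\ \text{ are bijections}.
\end{equation}

The character of $[N]$ used in \cite{Cai} is $\psi^\bullet(u)=\psi\big(\sum_{i<k}\tr(A_iu_i)\big)$. For $T$ in the Lie algebra of $N$, taking adjoints exchanges the terms $i$ and $2k-1-i$ of $\tr(AT)=\sum_{i=1}^{2k-2}\tr(A_iT_i)$. Hence
\begin{equation}\label{eq:char}
\psi^\bullet(\exp T)=\psi\big(\tfrac12\tr(AT)\big).
\end{equation}
The group $\iota(G\times G)$ preserves the grading and commutes with $A$. It therefore normalizes $N$ and fixes $\psi^\bullet$. It also preserves the Haar measure of $N(\ba)$, because the rational characters of $G$ have finite order.

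\subsection{The global integral}

Let $\xi_1,\xi_2$ be cusp forms on $G(\ba)$. Let $\chi$ be a unitary character of $G(\ba)$ that is trivial on $G(F)$ and factors through $\nu$. Define
\[
Z(\xi_1\boxtimes\xi_2,\phi)=\int_{[G\times G]}\int_{[N]}\chi(g_2)^{-1}\xi_1(g_1)\xi_2(g_2)\,\sce(u\,\iota(g_1,g_2))\,\psi^\bullet(u)\,du\,dg_1\,dg_2 .
\]
The integral of \cite{Cai} is the case where $\theta$ is of type $(k,n)_D$, the $\xi_i$ lie in a cuspidal representation and its contragredient, and $\chi$ is the character $\chi_\theta\circ\nu$ attached there to $\theta$.

\begin{Thm}\label{thm:main}
For $\Re s\gg0$, the integral $Z(\xi_1\boxtimes\xi_2,\phi)$ is equal to the absolutely convergent integral
\[
\int\limits_{G^\diamondsuit(F)\bs(G\times G)(\ba)}\chi(g_2)^{-1}\xi_1(g_1)\xi_2(g_2)\int\limits_{(N\cap P)(F)\bs N(\ba)}\phi(u\,\iota(g_1,g_2))\,\psi^\bullet(u)\,du\,dg_1\,dg_2 .
\]
\end{Thm}

\section{Unfolding}\label{sec:unfolding}

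For $L\in\Omega$, put $N_L=N\cap P(L)$ and
\[
J_L(h)=\int_{[N_L]}\phi_L(uh)\,\psi^\bullet(u)\,du .
\]
We first identify $J_L$ with a Fourier coefficient of $\theta$. We then apply $(\mathrm V_k)$ twice, once to the flag that $L$ inherits from $V$ and once to a refinement of it. Cuspidality then leaves a single orbit.

\subsection{The inner integral}

Let $L_i=L\cap V_i$. Let $U_L\subset\GL(L)$ be the unipotent group of this flag, and regard $L_i/L_{i-1}$ as a subspace of $V_i/V_{i-1}=V^i$.

\begin{Lem}\label{lem:inner}
Suppose that $J_L$ is not identically zero. Then each $A_i$ maps $L_i/L_{i-1}$ into $L_{i+1}/L_i$. If $\sca$ is the sequence of these restricted maps, then
\begin{equation}\label{eq:inner}
J_L(h)=\int_{[U_L]}\varphi_{L,h}(u)\,\psi_\sca(u)\,du .
\end{equation}
Moreover, $L\cap Y=0$.
\end{Lem}

\begin{proof}
Let $\fn_L$ and $\fu_L$ be the Lie algebras of $N_L$ and $U_L$. Let $t:V\to L_i$ be any linear map that kills $V_i$. Then $t^*$ takes values in $V_i^\perp$ and kills $L_i^\perp=L+V_i^\perp$. So both $t$ and $t^*$ map each $V_j$ into $V_{j-1}$, and $t^*$ kills $L$. Using $A^*=-A$, we find that $T=t-t^*$ satisfies
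\begin{equation}\label{eq:lift}
T\in\fn_L,\qquad T|_L=t|_L,\qquad \tfrac12\tr(AT)=\tr(At).
\end{equation}
Since $L/L_i$ embeds in $V/V_i$, every map $L\to L_i$ that kills $L_i$ is of the form $t|_L$. As $i$ varies, such maps span $\fu_L$. Hence restriction to $L$ maps $\fn_L$ onto $\fu_L$, and $N_L$ onto $U_L$.

By \eqref{eq:section}, $\phi_L$ is left invariant under the adelic points of the kernel of $N_L\to U_L$. Since $J_L\ne0$, the character $\psi^\bullet$ is trivial on them. By \eqref{eq:char}, the linear form $\frac12\tr(AT)$ on $\fn_L$ therefore depends only on $T|_L$. So there is $B\in\End(L)$ with
\begin{equation}\label{eq:B}
\tfrac12\tr(AT)=\tr(B\cdot T|_L)\qquad(T\in\fn_L).
\end{equation}
Insert $T=t-t^*$. By \eqref{eq:lift}, the endomorphism $(A-B)|_{L_i}\cdot t$ of $L_i$ has trace zero for every $t\in\Hom(V/V_i,L_i)$. This means that $L_i(A-B)\subset V_i$. Thus $L_iB\subset L\cap V_{i+1}=L_{i+1}$, and $B$ induces the restriction of $A_i$ on $L_i/L_{i-1}$. Now \eqref{eq:exp}, \eqref{eq:char} and \eqref{eq:B} give $\psi^\bullet(u)=\psi_\sca(u|_L)$ on $N_L(\ba)$, and \eqref{eq:inner} follows.

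If $L\cap Y\neq0$, then $L_i/L_{i-1}\ne0$ for some $i<k$. By \eqref{eq:chain}, the composite $A_i\cdots A_{i+k-1}$ is injective on $V^i$, so it is nonzero on $L_i/L_{i-1}$. Then \eqref{eq:inner} vanishes by $(\mathrm V_k)$, which is a contradiction.
\end{proof}

\subsection{The case $L\cap Y=0$}

\begin{Lem}\label{lem:normal}
If $L\cap Y=0$, then the $N(F)$-orbit of $L$ contains $\Lambda\oplus Y'$ for some Lagrangian $\Lambda$ of $W^\square$.
\end{Lem}

\begin{proof}
We have $L+Y^\perp=(L\cap Y)^\perp=V$. So there is a linear map $\sigma:Y'\to L$ with $y\sigma-y\in Y^\perp$ for all $y\in Y'$. Its image is totally isotropic and pairs with $Y$ exactly as $Y'$ does. Define $u$ to be the identity on $Y$ and $\sigma$ on $Y'$. For $w\in W^\square$, let $wu$ be the unique vector of $w+Y$ orthogonal to $Y'\sigma$. Then $u$ is an isometry that acts trivially on $Y$, $Y^\perp/Y$ and $V/Y^\perp$, so $u\in N(F)$. The Lagrangian $Lu^{-1}$ contains $Y'$. It therefore lies in $(Y')^\perp=W^\square\oplus Y'$ and has the required form.
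\end{proof}

\begin{Lem}\label{lem:invariance}
Let $L=\Lambda\oplus Y'\in\Omega$, and regard $X=\Lambda\cap W_-$ as a totally isotropic subspace of $W$. Then $\iota(1,N_X)$ stabilizes $\Lambda$, and $J_L(\iota(1,z)h)=J_L(h)$ for all $z\in N_X(\ba)$.
\end{Lem}

\begin{proof}
Let $C\simeq\Hom(\Lambda/X,X)$ be the group of automorphisms of $L$ that preserve $\Lambda$ and act trivially on $X$, $\Lambda/X$ and $Y'$. If $(x,y)\in\Lambda$, then $y\in X^\perp$, so $yz-y\in X$ for $z\in N_X$. Hence $\iota(1,z)$ stabilizes $\Lambda$ and acts on $L$ through $C$. We may assume that $J_L\neq0$. By \eqref{eq:section} and \eqref{eq:inner}, it is enough to show that
\[
f(c)=\int_{[U_L]}\varphi_{L,h}(uc)\,\psi_\sca(u)\,du
\]
is constant on $C(\ba)$.

Here $L_{k-1}=0$ and $L_k=\Lambda$. So $U_L\rtimes C$ is the unipotent group of the flag
\[
0\subset X\subset L_k\subset\cdots\subset L_{2k-1}=L .
\]
By \eqref{eq:chain}, $A_k,\dots,A_{2k-2}$ induce $k-1$ injections $\Lambda/X\to V^{k+1}\to\cdots\to V^{2k-1}$. For $b\in\Hom(X,\Lambda/X)$, the sequence $(b,A_k,\dots,A_{2k-2})$ defines a character of $[U_L\rtimes C]$. It restricts to $\psi_\sca$ on $U_L(\ba)$, and to $\psi(\tr(b(c-1)))$ on $C(\ba)$. In particular $C$ fixes $\psi_\sca$, so $f$ is a continuous function on the compact abelian group $[C]$. Its Fourier coefficients are the integrals of $\varphi_{L,h}$ over $[U_L\rtimes C]$ against these characters. If $b\ne0$, the composite of the $k$ maps in the sequence is nonzero, and the coefficient vanishes by $(\mathrm V_k)$. Hence $f$ is constant.
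\end{proof}

\subsection{Completing the proof}

\begin{Prop}\label{prop:one}
For every cusp form $\xi$ on $G(\ba)$ and every $h\in G^{\square,k}(\ba)$,
\[
\int\limits_{[G]}\int\limits_{[N]}\xi(g)\,\sce(u\,\iota(1,g)h)\,\psi^\bullet(u)\,du\,dg
=\int\limits_{G(\ba)}\ \int\limits_{(N\cap P)(F)\bs N(\ba)}\xi(g)\,\phi(u\,\iota(1,g)h)\,\psi^\bullet(u)\,du\,dg .
\]
\end{Prop}

\begin{proof}
Let $H=N\rtimes\iota(1,G)$ and $H_L=H\cap P(L)$. Define a function on $[H]$ by $\Xi(u\,\iota(1,g))=\psi^\bullet(u)\xi(g)$. The left side is
\begin{equation}\label{eq:sum}
\int_{[H]}\sce(rh)\,\Xi(r)\,dr=\sum_{L\in\Omega/H(F)}\ \int_{H_L(F)\bs H(\ba)}\phi_L(rh)\,\Xi(r)\,dr .
\end{equation}
In the term of $L$, we may first average the integrand on the left over $[R]$, for any normal unipotent subgroup $R$ of $H_L$. For $R=N_L$ the average is $J_L(rh)\,\Xi(r)$. By Lemma \ref{lem:inner}, the term therefore vanishes unless $L\cap Y=0$. By Lemma \ref{lem:normal}, we may then take $L=\Lambda\oplus Y'$.

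The group $H_L$ preserves the image $\Lambda$ of $L\cap Y^\perp$ in $Y^\perp/Y$, and $N$ acts trivially on this quotient. Hence $H_L=N_L\rtimes\iota(1,G_\Lambda)$, where $G_\Lambda$ consists of the $g$ such that $\iota(1,g)$ stabilizes $\Lambda$. Put $X=\Lambda\cap W_-$.

Suppose that $X\neq0$. The group $G_\Lambda$ stabilizes $X$ and contains $N_X$, so $R=N_L\rtimes\iota(1,N_X)$ is normal in $H_L$. By Lemma \ref{lem:invariance} and \eqref{eq:cusp}, the average over $[R]$ at $r=u\,\iota(1,g)$ is
\[
\psi^\bullet(u)\int_{[N_X]}J_L(\iota(1,z)rh)\,\xi(zg)\,dz=\psi^\bullet(u)\,J_L(rh)\int_{[N_X]}\xi(zg)\,dz=0 .
\]

Suppose that $X=0$. Then $\Lambda$ projects isomorphically onto $W_+$, so it is the graph of a linear map $g:W\to W$. Since $\Lambda$ is totally isotropic, $g\in G(F)$. Thus $L=W^{\Delta,k}\iota(1,g)$.

Only the term of $L=W^{\Delta,k}$ remains in \eqref{eq:sum}. For this $L$ we have $\phi_L=\phi$, $G_\Lambda=1$ and $H_L=N\cap P$. The term is therefore the right side of the asserted identity.
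\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\chi$ is trivial on unipotent elements, $\xi=\chi^{-1}\xi_2$ is a cusp form. Apply Proposition \ref{prop:one} with $h=\iota(g_1,1)$, multiply by $\xi_1(g_1)$, and integrate over a fundamental domain $\mathcal F$ for $G(F)$ in $G(\ba)$. The left side becomes $Z(\xi_1\boxtimes\xi_2,\phi)$. The right side becomes the integral in the theorem, because $\mathcal F\times G(\ba)$ is a fundamental domain for $G^\diamondsuit(F)$ in $(G\times G)(\ba)$. Absolute convergence follows from the bound on $\sum_L|\phi_L|$ in Sect. \ref{sec:eis}.
\end{proof}

\begin{Rem}
The proof does not use the irreducibility of $\theta$ or any property of its local components. Local multiplicity one is needed only afterwards, to factor the unfolded integral into an Euler product as in \cite{Cai} Sect. 5.2.
\end{Rem}

\end{document}
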